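\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\bR{\mathbb{R}}
\def\bP{\mathbb{P}}
\def\cS{\mathcal{S}}
\def\cN{\mathcal{N}}
\def\cE{\mathcal{E}}
\def\cR{\mathcal{R}}
\def\one{\mathbf{1}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}

\begin{document}

\title[Finite-dimensional non-uniqueness for the NSE]
{Non-uniqueness for the Navier-Stokes equations with large critical data
is finite-dimensional}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The mild solutions of the Navier-Stokes equations in $\bR^d$, $d\ge2$, which
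start from a given, arbitrarily large datum in $\dot B^{-1+d/p}_{p,\infty}$,
$d<p<\infty$, and have Kato norm at most $K$, are proved to form a compact set
of finite fractal dimension. The bound on the dimension is polynomial in $K$.
No self-similarity and no spectral information is assumed. Each of these
solutions is identified by its values at a bounded number of nodes per dyadic
time scale, and also by its values at finitely many points at a single time.
The result covers the Leray-Hopf solutions with a given datum in
$L^2\cap L^{3,\infty}(\bR^3)$ and a given bound on $\sqrt t\,\|u(t)\|_\infty$.
In the plane no bound on the Kato norm has to be prescribed: the set of all
solutions in the Kato class is compact and connected, and its dimension is
bounded by a polynomial in the norm of the datum.
\end{abstract}
\maketitle

\section{Introduction}

The Cauchy problem for the Navier-Stokes equations (NSE) is well posed for small
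data in a range of spaces that are invariant under the scaling of the equations
\cite{Ka,Can,KT}. In the spaces that contain fields of size $|x|^{-1}$, such as
$L^{d,\infty}$ and $\dot B^{-1+d/p}_{p,\infty}$, large data are out of reach of
this theory even for a short time. Jia and \v Sver\'ak constructed large
self-similar solutions in $\bR^3$ \cite{JS1}, and showed that under suitable
spectral conditions such solutions lead to non-uniqueness \cite{JS2}. Numerical
evidence followed in \cite{GS}. Non-uniqueness of Leray-Hopf solutions was proved
with a force in \cite{ABC}, and proofs without a force are presented in
\cite{HWY,HQSZ}. In the plane, large self-similar and discretely self-similar
solutions were found in \cite{AGKR,GLX1,GLX2}, and the computations in
\cite{AGKR} exhibit three self-similar solutions with one datum. A different
mechanism gives non-uniqueness for large data in $BMO^{-1}$ \cite{CP,MNY}.

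Once uniqueness is lost, the problem is to find out how much of it is lost. How
large is the set of solutions with a given critical datum, and how much must be
added to the datum to single out one of them? Bradshaw and Phelps \cite{BP}
measure the severity of non-uniqueness by the rate at which two solutions can
separate. Bradshaw \cite{Br}, in the work closest to ours, shows that certain
scales must be active in the difference of two distinct solutions, and deduces
uniqueness criteria. These results concern one pair of solutions at a time and
do not bound the size of the set. The scenario of \cite{JS2} produces a family
with finitely many parameters, but it is local, near a single self-similar
solution. To our knowledge it was open, even for a scale-invariant datum, whether
finitely many parameters account for all solutions that obey a scale-invariant
bound.

We show in Section \ref{dimsec} that they do, for every datum $u_0$ in
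$\dot B^{-1+d/p}_{p,\infty}(\bR^d)$ with $d\ge2$ and $d<p<\infty$. The set
$\cS_K(u_0)$ of mild solutions with $t^{1/2-d/2p}\|u(t)\|_p\le K$ is compact, and
its fractal dimension is at most $CK^\gamma$ (Theorem \ref{main}). As a
consequence, the velocity at finitely many points, at a single time, identifies
the solution within this set. The theorem applies to the Leray-Hopf solutions
with a datum in $L^2\cap L^{3,\infty}$ and a given bound on
$\sqrt t\,\|u(t)\|_\infty$.

The proof regards $t=0$ as the infinite past of the time $\log t$, so that
solutions resemble complete trajectories on an attractor. In a bounded plane
domain such trajectories are determined by finitely many modes \cite{FP} or nodes
\cite{FT}, and their high modes are a Lipschitz function of the past history of
their low modes \cite{FJKT}. We prove an estimate of this last kind in Section
\ref{nodesec}, and feed it into a covering argument of the type used in
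\cite{La,MP}. The obstacle is that the domain is unbounded. The region where a
solution is large may move from one scale to the next, and could a priori differ
from one solution to another. We show in Section \ref{activesec}, by means of a
Liouville theorem, that at time $t$ this region lies in a bounded number of balls
of radius $\sqrt t$, the same balls for all solutions in $\cS_K(u_0)$.

In two dimensions the parameter $K$ can be removed. This requires a bound on $K$
in terms of the datum. The datum may have locally infinite energy. The estimates
of \cite{GP} need a finite third Besov index, and those of \cite{AGKR,GLX1,GLX2}
concern self-similar or discretely self-similar solutions, so we derive the bound
we need in Section \ref{apriorisec}. We conclude in Section \ref{planesec} that
in the plane the set of \emph{all} solutions in the Kato class is a
finite-dimensional continuum (Theorem \ref{plane}).

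For $d\ge3$ we have no bound on $K$, and we prove nothing about weak solutions
that leave the Kato class, for instance by becoming singular at a positive time.
The case $p=\infty$, and with it $BMO^{-1}$, is not covered. We make no attempt to
optimize the exponent $\gamma$.

\section{Preliminaries on mild solutions}\label{prelim}

We consider the incompressible Navier-Stokes equations with unit viscosity,
\begin{equation}\label{NSE}
\partial_tu-\Delta u+\bP\dv(u\otimes u)=0,\qquad \dv u=0,\qquad u(0)=u_0,
\end{equation}
in $\bR^d$, $d\ge2$. Here $\bP$ is the Leray projector, and
$\dv(a\otimes b)=a\cdot\nabla b$ when $\dv a=0$. The equations are invariant under
translations and under the scaling $u\mapsto ru(rx,r^2t)$. We fix
$p\in(d,\infty)$ and put
\[
\beta=\frac d{2p},\qquad \sigma=\frac12-\beta,\qquad \alpha=\frac\beta2 .
\]
The letters $C,c,\gamma$ stand for positive constants that depend only on $d$ and
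$p$ and may change from line to line. We write $a\lesssim b$ for $a\le Cb$, and
$\|\cdot\|_r$ for the norm of $L^r(\bR^d)$.

Let $X$ be the space of divergence-free tempered distributions with
\[
\|u_0\|_X=\sup_{t>0}t^\sigma\|e^{t\Delta}u_0\|_p<\infty .
\]
This is the divergence-free part of $\dot B^{-1+d/p}_{p,\infty}$, and it contains
that of $L^{d,\infty}$. The operator $e^{t\Delta}\bP\dv$ is convolution with
$O_t(x)=t^{-(d+1)/2}O(x/\sqrt t)$, where
$|\nabla^mO(x)|\le C_m(1+|x|)^{-d-1-m}$ (see \cite{LR} for these facts). Hence
\begin{equation}\label{oseen}
\|O_t\|_r\lesssim t^{-\frac12-\frac d2(1-\frac1r)},\qquad 1\le r\le\infty .
\end{equation}
We write
\[
B(u,v)(t)=\int_0^te^{(t-s)\Delta}\bP\dv(u\otimes v)(s)\,ds .
\]

\begin{definition}
A \emph{solution} on $(0,T]$ with datum $u_0\in X$ is a field
$u\in C((0,T];L^p)$ with finite Kato norm
\[
K(u)=\sup_{0<t\le T}t^\sigma\|u(t)\|_p
\]
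such that $u=e^{t\Delta}u_0-B(u,u)$. For $K\ge1$ we denote by $\cS_K(u_0)$ the set
of solutions on $(0,1]$ with datum $u_0$ and $K(u)\le K$.
\end{definition}

By scaling, the choice of the interval $(0,1]$ is no restriction. By
\eqref{oseen} and Young's inequality the integral $B(u,u)$ converges in $L^p$, and
for $u\in\cS_K(u_0)$
\begin{equation}\label{databound}
t^\sigma\|e^{t\Delta}u_0\|_p\le K+t^\sigma\|B(u,u)(t)\|_p\lesssim K^2,
\qquad 0<t\le1 .
\end{equation}

We recall the local theory in $L^p$ \cite{FJR,Ka,LR}. A divergence-free datum
$a\in L^p$ has a unique mild solution in $C([0,\tau];L^p)$, where
$\tau=c\|a\|_p^{-1/\sigma}$. It depends continuously on $a$ and satisfies
$\|u(t)\|_\infty\lesssim t^{-\beta}\|a\|_p$. For $t>0$ all its derivatives are
continuous in time with values in $L^p$, with bounds in terms of $t$ and
$\|a\|_p$, and $u(t)$ is real analytic \cite{GK}. If $K(u)\le K$, we apply this
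from the time $(1-cK^{-1/\sigma})t$ and obtain
\begin{equation}\label{typeI}
\sqrt t\,\|u(t)\|_\infty\le L,\qquad L:=CK^{1/(2\sigma)}\ge1 .
\end{equation}

The fractal dimension of a totally bounded metric space is
$\limsup_{\rho\to0}\log N(\rho)/\log(1/\rho)$, where $N(\rho)$ is the least
number of sets of diameter at most $\rho$ that cover it.

\section{Preliminaries on differences of solutions}

For $0<T\le1$ we measure the history of a field up to time $T$ by
\begin{equation}\label{norm}
|z|_T=\sup_{0<t\le T}\Big(\frac tT\Big)^{\alpha}\sqrt t\,\|z(t)\|_\infty .
\end{equation}
In this section $u$ and $\tilde u$ are solutions on $(0,1]$ with Kato norms at most
$K$, and $z=u-\tilde u$. By \eqref{typeI} we have $|z|_T\le2L$. For $0<s<t$,
\begin{equation}\label{zeq}
z(t)=e^{(t-s)\Delta}z(s)
-\int_s^te^{(t-\tau)\Delta}\bP\dv(z\otimes u+\tilde u\otimes z)\,d\tau .
\end{equation}
If the two data coincide, we also have
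\begin{equation}\label{zeq0}
z=-B(z,u)-B(\tilde u,z).
\end{equation}

\begin{lemma}\label{basic}
Let $0<T\le1$, $A\ge1$ and $0<\varrho\le1$. Whether or not the data coincide,
\begin{equation}\label{growth}
|z|_T\le e^{CL^2}|z|_{T/2},
\end{equation}
and for $t,t'\in[T/A,T]$ with $|x-x'|^2+|t-t'|\le\varrho^2T$,
\begin{equation}\label{holder}
\sqrt T\,|z(x,t)-z(x',t')|\lesssim LA^{3/2}\varrho^{1/2}\,|z|_T .
\end{equation}
\end{lemma}

\begin{proof}
By scaling we take $T=1$. By \eqref{zeq}, \eqref{oseen} and \eqref{typeI}, the norm
$\|z\|_\infty$ at most doubles on each subinterval of $[1/2,1]$ of length
$cL^{-2}$. This gives \eqref{growth}.

On $[1/(2A),1]$ we have $\|z\|_\infty\lesssim A|z|_1$ and
$\|z\otimes u+\tilde u\otimes z\|_\infty\lesssim LA^{3/2}|z|_1$. We use
\eqref{zeq} with $s=1/(2A)$. The increment of its first term is at most
$C(A^{1/2}\varrho)^{1/2}A|z|_1$. For the integral we use
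\[
\|O_{\tau+\delta}(\cdot+y)-O_\tau\|_1\lesssim(|y|^2+\delta)^{1/4}\tau^{-3/4},
\qquad \int_0^\delta\|O_\tau\|_1\,d\tau\lesssim\delta^{1/2},
\]
with $y=x'-x$ and $\delta=|t-t'|$, and \eqref{holder} follows.
\end{proof}

Taking $\tilde u=0$, we see that \eqref{holder} also holds for $u$ itself, with
$|u|_T\le L$.

\begin{lemma}\label{compact}
Let $u_n\in\cS_K(u_{0,n})$. A subsequence converges locally uniformly on
$\bR^d\times(0,1]$ to a field $u$ with $K(u)\le K$, and along it
$B(u_n,u_n)\to B(u,u)$ pointwise. If in addition
$e^{t\Delta}u_{0,n}\to e^{t\Delta}u_0$ pointwise for some $u_0\in X$, then
$u\in\cS_K(u_0)$.
\end{lemma}

\begin{proof}
The first assertion follows from \eqref{typeI}, \eqref{holder}, the
Arzel\`a-Ascoli theorem and Fatou's lemma. For $\delta<t/2$, the times
$s\le\delta$ contribute at most $CK^2t^{-1/2-2\beta}\delta^{2\beta}$ to
$|B(u_n,u_n)(x,t)|$, and likewise for $u$. On $[\delta,t]$ dominated convergence
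applies. In the last assertion, the integral equation passes to the limit, and it
implies the continuity of $u$ in $L^p$.
\end{proof}

\begin{lemma}\label{L2}
If $u,\tilde u\in\cS_K(u_0)$, then
$m_r=\sup_{0<t\le1}t^{\frac12-\frac d{2r}}\|z(t)\|_r$ is finite for
$2\le r\le\infty$.
\end{lemma}

\begin{proof}
We know this for $p\le r\le\infty$. If $1/r_1=1/r+1/p\le1/2$, then \eqref{zeq0}
gives
\[
\|z(t)\|_{r_1}\lesssim Km_r\int_0^t(t-s)^{-1/2}s^{-1+d/(2r_1)}\,ds ,
\]
so that $m_{r_1}\lesssim Km_r$. Every $r\ge2$ is reached in finitely many steps.
\end{proof}

\begin{lemma}\label{liouville}
The set $\cS_K(0)$ contains only the zero solution.
\end{lemma}

\begin{proof}
Let $u\in\cS_K(0)$. Lemma \ref{L2} with $\tilde u=0$ gives
$\|u(t)\|_2^2\le m_2^2\,t^{d/2-1}$. On each interval $[s,1]$ the field $u$ is a
bounded mild solution in $L^2$, so it satisfies the energy equality. It is
therefore enough to find $t_n\to0$ with $\|u(t_n)\|_2\to0$. For $d\ge3$ any
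sequence will do.

For $d=2$ the energy is bounded, so $\int_0^1\|\nabla u\|_2^2\,dt<\infty$, and
$t_n\|\nabla u(t_n)\|_2^2\to0$ for some $t_n\to0$. Since $u=-B(u,u)$,
\[
\|u(t)\|_{\dot H^{-1}}\lesssim\int_0^t\|u\|_4^2\,ds\lesssim m_4^2\sqrt t .
\]
Hence $\|u(t_n)\|_2^2\le\|u(t_n)\|_{\dot H^{-1}}\|\nabla u(t_n)\|_2\to0$.
\end{proof}

\section{The active region}\label{activesec}

Let $A\ge4$ and $0<\eta\le1$; they will be fixed in the next section. For
$\Sigma\subset\cS_K(u_0)$ and $0<T\le1$ we define the \emph{active region}
\[
\Gamma_T(\Sigma)=\{x\in\bR^d:\ \sqrt s\,|u(x,s)|>\eta
\text{ for some }u\in\Sigma,\ s\in[T/A,T]\}.
\]
The bound in $L^p$ limits the size of this region when $\Sigma$ is a single
solution, but not the size of the union over many solutions. For that we show that
a solution can be active only near places where its datum is.

\begin{lemma}\label{seen}
There is $R\ge1$, depending only on $d,p,K,A,\eta$, such that for all $u_0\in X$,
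$0<T\le1$ and $x\in\Gamma_T(\cS_K(u_0))$,
\[
T^\sigma\Big(\int_{|y-x|<R\sqrt T}|e^{T\Delta}u_0(y)|^p\,dy\Big)^{1/p}
\ge\frac1R .
\]
\end{lemma}

\begin{proof}
Suppose that this fails for $R=n$, for every $n$. After a translation and a
scaling we have $u_n\in\cS_K(u_{0,n})$ and $s_n\in[1/A,1]$ with
$|u_n(0,s_n)|>\eta$, while $U_n(t)=e^{t\Delta}u_{0,n}$ satisfies
$\|U_n(1)\|_{L^p(|y|<n)}<1/n$.

By Lemma \ref{compact} we may assume that $u_n\to u$ locally uniformly, and that
$U_n=u_n+B(u_n,u_n)$ converges pointwise to $U=u+B(u,u)$. In particular $u\ne0$.
By \eqref{databound} we have $\|U_n(s)\|_\infty\lesssim K^2s^{-1/2}$, so the identity
$U_n(t)=e^{(t-s)\Delta}U_n(s)$ passes to the limit. Since $U(1)=0$ and the heat
semigroup is injective on tempered distributions, $U$ vanishes identically. Thus
$u\in\cS_K(0)$, which contradicts Lemma \ref{liouville}.
\end{proof}

\begin{proposition}\label{balls}
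Let $u_0\in X$ and $0<T\le1$.
\begin{enumerate}
\item[(i)] The region $\Gamma_T(\cS_K(u_0))$ is covered by $n_0$ balls of radius
$\sqrt T$, where $n_0$ depends only on $d,p,K,A,\eta$.
\item[(ii)] If $\Sigma\subset\cS_K(u_0)$ has diameter at most
$\eta A^{-\alpha}/2$ in $|\cdot|_T$, then $\Gamma_T(\Sigma)$ is covered by
$C(KA/\eta)^\gamma$ balls of radius $\sqrt T$.
\end{enumerate}
\end{proposition}

\begin{proof}
By Lemma \ref{seen} and \eqref{databound}, a $2R\sqrt T$-separated subset of
$\Gamma_T(\cS_K(u_0))$ has at most $C(K^2R)^p$ points. Taking a maximal such subset
we obtain (i).

For (ii) we scale to $T=1$ and fix $u\in\Sigma$. If $x\in\Gamma_1(\Sigma)$, then
$|u(x,s)|>\eta/2$ for some $s\in[1/A,1]$. Let $\varrho=c\,\eta^2L^{-4}A^{-3}<1/2$.
By \eqref{holder} we have $|u|\ge\eta/4$ at all points
$(y,t)\in\bR^d\times[1/A,1]$ with $|y-x|^2+|t-s|\le\varrho^2$. These points form a
set of measure at least $c\varrho^{d+2}$, and the sets attached to $1$-separated
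points $x$ are disjoint. Since
$\int_{1/A}^1\|u\|_p^p\,dt\le K^pA^{\sigma p}$, a $1$-separated subset of
$\Gamma_1(\Sigma)$ has at most $CK^pA^{\sigma p}\eta^{-p}\varrho^{-d-2}$ points.
\end{proof}

\section{Determining nodes}\label{nodesec}

Let $u,\tilde u\in\Sigma\subset\cS_K(u_0)$, $z=u-\tilde u$, and $T/2\le t\le T\le1$.
By \eqref{zeq0},
\[
|z(x,t)|\lesssim\int_0^t\int|O_{t-s}(x-y)|\,|z(y,s)|\,
\big(|u(y,s)|+|\tilde u(y,s)|\big)\,dy\,ds .
\]
We split this integral into three parts.

For $s\le T/A$ we have $t-s\ge T/4$. Placing $u$ and $\tilde u$ in $L^p$, we bound
this part by
\[
CKT^{-1/2-\beta}|z|_T\int_0^{T/A}\Big(\frac Ts\Big)^\alpha s^{-1+\beta}\,ds
\lesssim KA^{-\alpha}T^{-1/2}|z|_T .
\]
For $s\ge T/A$ and $y\notin\Gamma_T(\Sigma)$ we have
$|u|+|\tilde u|\le2\eta s^{-1/2}$, and this part is at most
\[
C\eta\,|z|_T\int_{T/A}^t(t-s)^{-1/2}\Big(\frac Ts\Big)^\alpha\frac{ds}s
\lesssim\eta A^\alpha T^{-1/2}|z|_T .
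\]
In the remaining part we use \eqref{typeI}. Altogether, with $C_1=C_1(d,p)\ge1$,
\begin{equation}\label{three}
\sqrt t\,\|z(t)\|_\infty\le C_1(KA^{-\alpha}+\eta A^\alpha)|z|_T
+C_1L\sqrt T\sup_{\Gamma_T(\Sigma)\times[T/A,T]}|z| .
\end{equation}
From now on we take
\begin{equation}\label{Aeta}
A=(8C_1K)^{1/\alpha},\qquad \eta=(8C_1A^\alpha)^{-1},
\end{equation}
so that the first term on the right of \eqref{three} equals $|z|_T/4$.

Suppose that $\Gamma_T(\Sigma)$ is covered by $n\ge1$ balls of radius $\sqrt T$, and
let $\varrho=cL^{-4}A^{-3}$. There is a set $\cN\subset\bR^d\times[T/A,T]$ of at most
$Cn\varrho^{-d-2}$ nodes such that every
$(y,s)\in\Gamma_T(\Sigma)\times[T/A,T]$ satisfies $|y-y'|^2+|s-s'|\le\varrho^2T$ for
some $(y',s')\in\cN$. If $c$ is small, \eqref{holder} and \eqref{three} give
\[
\sup_{T/2\le t\le T}\sqrt t\,\|z(t)\|_\infty
\le\frac12|z|_T+C_1L\sqrt T\max_\cN|z| .
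\]
By \eqref{norm}, $|z|_T$ is at most the larger of this supremum and
$2^{-\alpha}|z|_{T/2}$. Since $|z|_T$ is finite, we have obtained the following.

\begin{lemma}\label{squeeze}
Let $\Sigma\subset\cS_K(u_0)$ and $0<T\le1$, and let $\Gamma_T(\Sigma)$ be covered
by $n\ge1$ balls of radius $\sqrt T$. Then there is a set
$\cN\subset\bR^d\times[T/A,T]$ of at most $CK^\gamma n$ nodes such that for all
$u,\tilde u\in\Sigma$
\begin{equation}\label{squeezeq}
|u-\tilde u|_T\le\max\Big\{2^{-\alpha}|u-\tilde u|_{T/2},\
2C_1L\sqrt T\max_\cN|u-\tilde u|\Big\}.
\end{equation}
\end{lemma}

It follows that a solution is a Lipschitz function of its past nodal values.

\begin{theorem}\label{nodes}
Let $u_0\in X$, $K\ge1$ and $T_j=2^{-j}$. There are sets
$\cN_j\subset\bR^d\times[T_j/A,T_j]$, $j\ge0$, whose cardinality is bounded in
terms of $d,p,K$ alone, such that for all $u,\tilde u\in\cS_K(u_0)$ and $j\ge0$
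\[
|u-\tilde u|_{T_j}\le2C_1L\,\sup_{i\ge j}\,2^{-\alpha(i-j)}\sqrt{T_i}\,
\max_{\cN_i}|u-\tilde u| .
\]
In particular, if $u=\tilde u$ on $\cN_i$ for all large $i$, then $u=\tilde u$.
\end{theorem}

\begin{proof}
We apply Lemma \ref{squeeze} with $\Sigma=\cS_K(u_0)$ and $T=T_i$, using
Proposition \ref{balls}(i), and iterate \eqref{squeezeq}. After $m$ steps the
remainder is at most $2^{-\alpha m}\cdot2L$, which tends to zero. The last assertion
then follows from \eqref{growth}.
\end{proof}

\section{Dimension of the set of solutions}\label{dimsec}

We come to the main result.

\begin{theorem}\label{main}
Let $d\ge2$, $d<p<\infty$, $u_0\in X$ and $K\ge1$. In the metric $|u-\tilde u|_1$
the set $\cS_K(u_0)$ is compact, and its fractal dimension is at most $CK^\gamma$,
where $C$ and $\gamma$ depend only on $d$ and $p$. For each $t\in(0,1]$ the same is
true of $\{u(t):u\in\cS_K(u_0)\}$ as a subset of $L^p\cap L^\infty$.
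\end{theorem}

\begin{proof}
Let $\Sigma\subset\cS_K(u_0)$ have diameter at most $\rho$ in $|\cdot|_{T/2}$, and
let $n$ and $\cN$ be as in Lemma \ref{squeeze}. By \eqref{growth}, at each node
each component of $\sqrt T\,u$, $u\in\Sigma$, lies in an interval of length
$Ae^{CL^2}\rho$. We cut each of these intervals into pieces of length $c\rho/L$,
and sort the elements of $\Sigma$ by the pieces in which their nodal values lie. By
\eqref{squeezeq}, this divides $\Sigma$ into at most
\begin{equation}\label{count}
\big(CLAe^{CL^2}\big)^{d\,\#\cN}\le\exp(CK^\gamma n)
\end{equation}
sets, each of diameter at most $2^{-\alpha}\rho$ in $|\cdot|_T$.

Let $m$ be a large integer. The whole set $\cS_K(u_0)$ has diameter at most $2L$ in
$|\cdot|_{2^{-m}}$. We subdivide it $m$ times, with $T=2^{j-m}$ at step
$j=1,\dots,m$. The sets that enter step $j$ have diameter at most
$2^{1-\alpha(j-1)}L$ in $|\cdot|_{T/2}$. By \eqref{growth} there is $m_0$,
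independent of $m$, such that for $j>m_0$ these sets satisfy the hypothesis of
Proposition \ref{balls}(ii). In view of \eqref{Aeta} we may then take
$n\le CK^\gamma$ in \eqref{count}. For $j\le m_0$ we take $n=n_0$, from Proposition
\ref{balls}(i).

In the end $\cS_K(u_0)$ is covered by at most
$\exp(CK^\gamma n_0m_0+CK^\gamma m)$ sets of diameter at most $2^{1-\alpha m}L$ in
$|\cdot|_1$. Hence it is totally bounded, and its fractal dimension is at most
$CK^\gamma/(\alpha\log2)$. It is complete by Lemma \ref{compact}, and so compact.

Finally, for $z=u-\tilde u$ we have $\|z(t)\|_\infty\le t^{-1/2-\alpha}|z|_1$, and
by \eqref{zeq0}
\[
\|z(t)\|_p\lesssim K|z|_1\int_0^t(t-s)^{-1/2}s^{-1+\alpha}\,ds .
\]
So $u\mapsto u(t)$ is Lipschitz, which gives the last assertion.
\end{proof}

\begin{corollary}\label{points}
Let $u_0\in X$, $K\ge1$ and $0<t\le1$, and let $\Omega\subset\bR^d$ be a ball. If
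$k\ge CK^\gamma$, then for almost every $(x_1,\dots,x_k)\in\Omega^k$ the map
\[
u\mapsto\big(u(x_1,t),\dots,u(x_k,t)\big)
\]
is one-to-one on $\cS_K(u_0)$.
\end{corollary}

\begin{proof}
We use the following theorem of Kukavica and Robinson \cite{KR}. Let $\mathcal Y$
be a compact subset of $L^2(\Omega)$ of fractal dimension $D$, which is bounded in
$C^r$ on compact subsets of $\Omega$ for every $r$. Suppose that the difference of
two distinct elements of $\mathcal Y$ vanishes to infinite order at no point. Then
for $k\ge16D+1$ evaluation at almost every $k$-tuple of points is one-to-one on
$\mathcal Y$.

By Theorem \ref{main} and the local theory of Section \ref{prelim}, including
analyticity, this applies to $\mathcal Y=\{u(t)|_\Omega:u\in\cS_K(u_0)\}$. It
remains to show that $u(t)|_\Omega$ determines $u$. If $z(t)=u(t)-\tilde u(t)$
vanishes on $\Omega$, it vanishes on $\bR^d$ by analyticity, and $z=0$ on $[t,1]$.
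Let $0<s<t$. By Lemma \ref{L2} and parabolic regularity,
$z\in L^\infty(s,t;H^1)\cap L^2(s,t;H^2)$, and
$\|\partial_tz-\Delta z\|_2\le\mathrm{const}\,\|z\|_{H^1}$ on $[s,t]$. Under these
conditions $z(t)=0$ implies $z(s)=0$, by the backward uniqueness theorem of
\cite{BT}.
\end{proof}

\begin{corollary}\label{leray}
Let $u_0\in L^2\cap L^{3,\infty}(\bR^3)$ be divergence-free, and let $L_0>0$. The
Leray-Hopf solutions with datum $u_0$ that satisfy
$\sqrt t\,\|u(t)\|_\infty\le L_0$ on $(0,1]$ form a set of finite fractal dimension
in $|\cdot|_1$, with $p=4$. The dimension is bounded in terms of $L_0$ and
$\|u_0\|_{L^{3,\infty}}$.
\end{corollary}

\begin{proof}
Leray-Hopf solutions satisfy the integral equation \cite{LR}, so it suffices to
bound $t^{1/8}\|u(t)\|_4$. We use Calder\'on's splitting \cite{Cal}, as in
\cite{BSS}. In this proof constants may depend on $L_0$ and
$\|u_0\|_{L^{3,\infty}}$.

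Fix $t$, and let $b=\bP(u_0\one_{|u_0|\le t^{-1/2}})$. Then
$\|u_0-b\|_2^2\lesssim t^{1/2}$ and $\|b\|_4^4\lesssim t^{-1/2}$. Put
$V(s)=e^{s\Delta}b$ and $w=u-V$. The energy inequality for $u$, combined with the
equation tested against $V$, gives
\begin{align*}
\|w(s)\|_2^2+2\int_0^s\|\nabla w\|_2^2
&\le\|u_0-b\|_2^2+2\int_0^s\!\!\int\big((w+V)\cdot\nabla w\big)\cdot V\\
&\le\|u_0-b\|_2^2
+\int_0^s\big(2\|\nabla w\|_2^2+C\|b\|_4^8\|w\|_2^2+C\|b\|_4^4\big).
\end{align*}
By Gronwall's inequality $\|w(t)\|_2\lesssim t^{1/4}$. Since also
$\|w(t)\|_\infty\lesssim t^{-1/2}$, we get
$\|u(t)\|_4\le\|w(t)\|_4+\|b\|_4\lesssim t^{-1/8}$.
\end{proof}

\section{An a priori bound in the plane}\label{apriorisec}

In this section $d=2$, so that $\beta=1/p$. We write
$\nabla^\perp=(-\partial_2,\partial_1)$ and $\omega=\curl u$. The operator
$\cR=\Delta^{-1}\curl\dv$ is bounded on $L^r$ for $1<r<\infty$, and
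$\bP\dv=\nabla^\perp\cR$. We fix
\[
q=512\,p^2 .
\]
Our aim is to bound $K(u)$ by a function of $\|u_0\|_X$. Following \cite{Cal,GP} we
split $u$ into a part of finite energy and a small part. Here the stream function
of the small part is carried by the flow, like the magnetic potential in planar
magnetohydrodynamics. This cancels the term that would make the energy grow like a
power of $t$. The energy is then bounded in terms of its dissipation through an
estimate on low frequencies, as in Schonbek's Fourier splitting \cite{Sch}.

\subsection{A vorticity estimate}
We use the theorem of Nash \cite{Na} in the following form. If $u$ is bounded and
divergence-free, the evolution operator of $\partial_t+u\cdot\nabla-\Delta$ over a
time $\tau$, and its adjoint, map $L^{r_1}(\bR^2)$ to $L^{r_2}(\bR^2)$,
$1\le r_1\le r_2\le\infty$, with norm at most $C\tau^{1/r_2-1/r_1}$. The constant
does not depend on $u$.

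\begin{lemma}\label{vort}
Let $u$ be a solution on $(0,t]$. Suppose that for each $s\in[t/4,t]$ we can write
$u(s)=b_1+b_2$ with $\|b_1\|_2+t^{1/2-1/q}\|b_2\|_q\le m$. Then
$\sqrt t\,\|u(t)\|_\infty\lesssim m$.
\end{lemma}

\begin{proof}
By scaling we take $t=1$. Let $\phi$ solve
$\partial_s\phi+u\cdot\nabla\phi+\Delta\phi=0$ for $s<1$, where $\phi(1)\ge0$ is a
test function of integral one. By the vorticity equation,
\begin{equation}\label{dual}
\int\omega(1)\phi(1)=\int\omega(s)\phi(s)=-\int u(s)\cdot\nabla^\perp\phi(s).
\end{equation}
Let $r=2$ or $r=q/(q-1)$. Nash's theorem gives $\|\phi(s)\|_r\lesssim1$ for
$s\le1/2$. Moreover
\[
\frac d{ds}\int\phi^r=r(r-1)\int\phi^{r-2}|\nabla\phi|^2,\qquad
\|\nabla\phi\|_r^2\le\|\phi\|_r^{2-r}\int\phi^{r-2}|\nabla\phi|^2 ,
\]
so that $\int_{1/4}^{1/2}\|\nabla\phi\|_r^2\,ds\lesssim1$. Averaging \eqref{dual} over
$s\in[1/4,1/2]$ we find $\|\omega(1)\|_\infty\lesssim m$. To conclude, write
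$u(1)=e^\Delta u(1)-\int_0^1\nabla^\perp e^{\tau\Delta}\omega(1)\,d\tau$.
\end{proof}

\subsection{The decomposition}
Until Proposition \ref{late}, $u$ is a solution on $(0,T]$ all of whose spatial
derivatives belong to $C([0,T];L^p)$. We assume that
$\mu(\tau)=\tau^\sigma\|e^{\tau\Delta}u_0\|_p$ satisfies
\begin{equation}\label{mu}
\mu(\tau)\le M_1\quad(\tau>0),\qquad \mu(\tau)\le M\quad(\tau\ge1),
\qquad 1\le M\le M_1 .
\end{equation}
Let $\Lambda\ge\Lambda_0M_1^{8p}$, where $\Lambda_0=\Lambda_0(p)$ is large. No implied
constant below depends on $\Lambda$. We put
\[
\lambda_0=\Lambda^{-1/q},\qquad \lambda(t)=\lambda_0t^{-1/2},\qquad
\delta=\Lambda^{-8/q},\qquad E_*=\Lambda^{1/2},
\]
and
\[
J_0=\Lambda^{8p/q}M^p,\qquad J_1=\Lambda^{8p/q}M_1^p,\qquad
J(t)=\begin{cases}J_1,&t<\Lambda^2,\\ J_0,&t\ge\Lambda^2 .\end{cases}
\]
Note that $1\le J_0\le J_1\le\Lambda^{3/16}$ and $M_1\le\Lambda^{1/16}$.

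The scales much larger than $\sqrt t$ are described by
$\ell(t)=e^{\Lambda t\Delta}u_0$. We have
$\|\ell\|_r\lesssim M_1(\Lambda t)^{-1/2+1/r}$ for $r\ge p$, and
$\|\nabla\ell\|_\infty\lesssim M_1/(\Lambda t)$. For large $\Lambda_0$ this gives
\begin{equation}\label{ell}
\|\ell\|_r\le\lambda t^{1/r}\quad(q\le r\le\infty),\qquad
\|\nabla\ell\|_\infty\le\frac1{E_*t} .
\end{equation}
The field $\ell$ solves
\[
\partial_t\ell-\Delta\ell=-\nabla^\perp e^{\Lambda t\Delta/2}G,\qquad
G(t)=-(\Lambda-1)e^{\Lambda t\Delta/2}\curl u_0 ,
\]
and $\|G\|_p^p\lesssim\mu(\Lambda t/4)^p\Lambda t^{1-p}$. Let $G_1$ be the truncation
of $G$ at the levels $\pm\delta/t$, let $G_2=G-G_1$, and put
\[
g=e^{\Lambda t\Delta/2}G_1,\qquad f=\nabla^\perp e^{\Lambda t\Delta/2}G_2,\qquad
a(t)=\int_0^te^{(t-s)\Delta}f(s)\,ds .
\]
Since $G$ is bounded, $f$ vanishes for small $t$. From
$\|G_1\|_q^q\le(\delta/t)^{q-p}\|G\|_p^p$, $\delta^{q-p}\le\Lambda^{-4}$ and
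$M_1^p\le\Lambda$ we get
\begin{equation}\label{g}
\|g\|_q\lesssim\lambda^2t^{1/q}.
\end{equation}
Next, $\|G_2\|_2^2\le(t/\delta)^{p-2}\|G\|_p^p\lesssim\Lambda I(t)/t$, where
$I(t)=\delta^{2-p}\mu(\Lambda t/4)^p$. The product $I(t)\log^2\Lambda$ is at most
$CJ_1$ for all $t$, and at most $CJ_0$ for $t\ge1$. For $m=0,1$,
\[
t^{m/2}\|\nabla^ma(t)\|_2\lesssim t^{m/2}\int_0^t
\Big(\frac{\Lambda I(s)}s\Big)^{1/2}(t+\Lambda s)^{-(m+1)/2}\,ds .
\]
With $I$ replaced by $1$ the right side is at most $C\log\Lambda$. When
$t\ge\Lambda^2$, the times $s\le1$ contribute at most $C(\Lambda J_1/t)^{1/2}\le C$.
Therefore
\begin{equation}\label{af}
\|a\|_2^2+t\|\nabla a\|_2^2+t^2\|f\|_2^2+\Lambda t^3\|\nabla f\|_2^2\lesssim J(t).
\end{equation}

The small part of $u$ is $h=\nabla^\perp\psi$, where $\psi(0)=0$ and
\begin{equation}\label{psi}
\begin{gathered}
\partial_t\psi+u\cdot\nabla\psi-\Delta\psi=S,\\
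S=g-\cR(\theta\otimes\theta+2\theta\otimes\ell+\ell\otimes\ell),\qquad
\theta=h\min\{1,\lambda/|h|\}.
\end{gathered}
\end{equation}
The map $h\mapsto S$ is locally Lipschitz from $L^p\cap L^\infty$ to $L^r$,
$p\le r<\infty$, uniformly in $t$. It has linear growth when $t$ is bounded away
from zero. By the contraction principle for the heat semigroup, \eqref{psi} has a
solution on $[0,T]$ with $\psi$ and $h$ bounded in $L^p\cap L^\infty$. By maximal
regularity $\partial_t\psi,\nabla^2\psi\in L^q(\bR^2\times(0,T))$, which justifies the
computations below. Since $\dv u=0$, applying $\nabla^\perp$ to \eqref{psi} gives
\begin{equation}\label{h}
\partial_th+u\cdot\nabla h-h\cdot\nabla u-\Delta h=\nabla^\perp S .
\end{equation}

Let $w=u-h-\ell$. The field $u\cdot\nabla h-h\cdot\nabla u$ is divergence-free, and
\[
u\cdot\nabla u-u\cdot\nabla h+h\cdot\nabla u
=\dv\big((u+h)\otimes w+w\otimes\ell+h\otimes h+2h\otimes\ell+\ell\otimes\ell\big).
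\]
Hence $w(0)=0$ and
\begin{equation}\label{w}
\partial_tw-\Delta w=-\bP\dv H+f,\qquad H=(u+h)\otimes w+w\otimes\ell+F,
\end{equation}
where $F=h\otimes h-\theta\otimes\theta+2(h-\theta)\otimes\ell$. By \eqref{ell},
\begin{equation}\label{FH}
|F|\lesssim|h|^2\one_{|h|>\lambda},\qquad
|H|\lesssim|w|^2+\lambda|w|+|h|^2\one_{|h|>\lambda}.
\end{equation}
We may regard \eqref{w} as a linear equation for $w$ with bounded coefficients. Its
sources $F$ and $f$ are bounded in $L^2\cap L^p$. By uniqueness in $L^p$ we have
$w\in C([0,T];L^2)\cap L^2(0,T;H^1)$, and the energy equality holds for $w$.

\subsection{The energy inequality}
Let $\Phi(y)=|y|^q/q$ for $|y|\le1$, and $\Phi(y)=|y|^2/2-1/2+1/q$ for $|y|\ge1$. Put
$k=\min\{|h|/\lambda,1\}^{q-2}$. Then $\lambda\nabla\Phi(h/\lambda)=kh$, and the
eigenvalues of $\nabla^2\Phi(h/\lambda)$ lie between $k$ and $(q-1)k$. We define
\[
Y=\int\lambda^2\Phi(h/\lambda),\qquad Z=\int k|h|^2,\qquad D_h=\int k|\nabla h|^2,
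\]
so that $Z/q\le Y\le Z/2$, and
\[
\cE=\tfrac12\|w\|_2^2+Y,\qquad D=\|\nabla w\|_2^2+D_h .
\]
The function $\cE$ is continuous and tends to zero as $t\to0$. We work on the
largest interval $(0,T']\subset(0,T]$ on which $\cE\le E_*$.

Both $|\theta/\lambda|^{2q}$ and $k^{q/(q-2)}$ are at most $k|h|^2/\lambda^2$, whose
integral is $tZ/\lambda_0^2$. So \eqref{ell}, \eqref{g} and H\"older's inequality
give, for any $\varphi\in L^q$,
\begin{equation}\label{S}
\|S\|_q\lesssim\lambda^2\big(t+tZ/\lambda_0^2\big)^{1/q},\qquad
\int k\varphi^2\le\|\varphi\|_q^2\big(t+tZ/\lambda_0^2\big)^{1-2/q}.
\end{equation}
In particular $\int kS^2\lesssim(1+Z)/t$. Let
\[
\kappa=\lambda_0(E_*/\lambda_0^2)^{1/q}\le\Lambda^{-1/(4q)} .
\]
Since $Z\lesssim E_*$, we have $\|S\|_q\lesssim\kappa\lambda_0t^{-1+1/q}$. Nash's
theorem, applied to \eqref{psi}, then yields
\[
t^{-1/q}\|\psi\|_q+\|\psi\|_\infty\lesssim\kappa\lambda_0 ,
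\]
and by \eqref{S} we have $\int k\psi^2\lesssim\kappa^2t(1+Z)$. We now write one
factor $h$ as $\nabla^\perp\psi$ and integrate by parts:
\begin{align*}
Z&\lesssim\int k|\nabla h||\psi|\lesssim\kappa(tD_h)^{1/2}(1+Z)^{1/2},\\
\int k|h|^4&\lesssim\|\psi\|_\infty\int k|h|^2|\nabla h|
\lesssim\kappa D_h^{1/2}\Big(\int k|h|^4\Big)^{1/2}.
\end{align*}
It follows that for almost every $t$
\begin{equation}\label{GN}
Z\lesssim1+\kappa^2tD_h,\qquad \int k|h|^4\lesssim\kappa^2D_h .
\end{equation}

We take the scalar product of \eqref{h} with $kh$. The terms $u\cdot\nabla h$ and
$h\cdot\nabla h$ contribute nothing, since $u$ and $h$ are divergence-free. The
dependence of $\lambda$ on $t$ contributes $(Z-2Y)/(2t)$ to $Y'$. Thus
\[
Y'+D_h\le\int k|h|^2\big(|\nabla w|+|\nabla\ell|\big)
+C\int k|\nabla h||S|+\frac Z{2t}.
\]
In the energy equality for \eqref{w} the term $(u+h)\otimes w$ drops out, so
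\[
\frac12\frac d{dt}\|w\|_2^2+\|\nabla w\|_2^2
\le\|\nabla\ell\|_\infty\|w\|_2^2+\|F\|_2\|\nabla w\|_2+\int f\cdot w .
\]
We add these two inequalities, and use \eqref{ell}, \eqref{FH}, \eqref{GN} and the
bound on $\int kS^2$. The right side is at most
$C\kappa D+C(D/t)^{1/2}+C/t+\int f\cdot w$. For large $\Lambda_0$ we obtain
\begin{equation}\label{energy0}
\cE'+\frac12D\le\frac Ct+\int f\cdot w .
\end{equation}

To estimate the last term we use the low frequencies of $v=w-a$. By \eqref{FH},
\eqref{GN} and Ladyzhenskaya's inequality,
$\|H\|_2\lesssim(1+\cE)^{1/2}(D+1/t)^{1/2}$. Since
$\|v(t)\|_{\dot H^{-1}}\lesssim\int_0^t\|H\|_2$, we find for $t\le s\le T'$
\begin{equation}\label{Hminus}
\|v(t)\|_{\dot H^{-1}}\lesssim\sum_{n\ge1}(2^{-n}s)^{1/2}
\Big(1+\sup_{I_n}\cE\Big)^{1/2}\Big(1+\int_{I_n}D\Big)^{1/2},
\end{equation}
where $I_n=[2^{-n}s,2^{1-n}s]$. The rough bound $|\int f\cdot w|\lesssim E_*/t$ in
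\eqref{energy0} gives $\int_{I_n}D\lesssim E_*$. Hence
$\|v(t)\|_{\dot H^{-1}}\lesssim E_*\sqrt t=\sqrt{\Lambda t}$, and by \eqref{af}
\[
\Big|\int f\cdot w\Big|\le\|f\|_2\|a\|_2+\|\nabla f\|_2\|v\|_{\dot H^{-1}}
\lesssim\frac{J(t)}t .
\]
We arrive at
\begin{equation}\label{energy}
\cE'+\frac12D\le C\,\frac{J(t)}t\qquad\text{on }(0,T'].
\end{equation}

\subsection{Closing the estimate}
Let $V(t)=\int_1^tJ(\tau)\,d\tau/\tau$, which tends to $-\infty$ as $t\to0$. Fix
$t\le T'$, and let $s$ be a point where $\cE+V$ attains its maximum over $(0,t]$.
Put $\bar J=J_1$ if $s<\Lambda^4$, and $\bar J=J_0$ otherwise. Then $J\le\bar J$ on
$[s/2,s]$, and
\[
V(s)-V(\tau)\lesssim\bar J\,(s/\tau)^{1/4},\qquad 0<\tau\le s .
\]
Indeed, the left side is at most $\bar J\log(s/\tau)$ unless $\tau<\Lambda^2$ and
$s\ge\Lambda^4$, and in that case $J_1\le(s/\tau)^{3/32}$. By the choice of $s$ we
have $\cE(\tau)-\cE(s)\le V(s)-V(\tau)$. Together with \eqref{energy} this gives
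\[
\cE(\tau)\le\cE(s)+C\bar J\,(s/\tau)^{1/4},\qquad
\int_\tau^sD\lesssim\bar J\,(s/\tau)^{1/4}.
\]
Inserting these bounds in \eqref{Hminus}, we get for all $\tau\le s$
\[
\|v(\tau)\|_{\dot H^{-1}}\lesssim\big(s\,\bar J\,(\cE(s)+\bar J)\big)^{1/2}.
\]

We choose $\tau\in[s/2,s]$ at which \eqref{GN} holds and $\tau D(\tau)\lesssim\bar J$.
At that time $Y$, $\|a\|_2^2$ and $s\|\nabla v\|_2^2$ are at most $C\bar J$, by
\eqref{GN} and \eqref{af}. Since
$\|v\|_2^2\le\|v\|_{\dot H^{-1}}\|\nabla v\|_2$, it follows from \eqref{energy} that
\[
\cE(s)+\bar J\le\cE(\tau)+C\bar J\lesssim\bar J\,(\cE(s)+\bar J)^{1/2}.
\]
So $\cE(s)\lesssim\bar J^2$. By the choice of $s$, and because $J\ge1$,
\begin{equation}\label{closed}
0\le\cE(t)\le\cE(s)+V(s)-V(t)\le C\bar J^2-\log(t/s).
\end{equation}
Now $C\bar J^2\le C\Lambda^{3/8}\le E_*/2$ for large $\Lambda_0$, and therefore
$T'=T$. Moreover, if $t>\Lambda^4e^{E_*}$, then \eqref{closed} forces
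$s\ge\Lambda^4$, and so $\cE(t)\lesssim J_0^2$.

For such $t$ we write $u=b_1+b_2$, with $b_1=w+h\one_{|h|>\lambda}$ and
$b_2=\ell+h\one_{|h|\le\lambda}$. Then $\|b_1\|_2\lesssim J_0$. Also
$\|b_2\|_q\lesssim t^{-1/2+1/q}$, by \eqref{ell} and because
\[
\|h\one_{|h|\le\lambda}\|_q^q\le\lambda^{q-2}Z
\lesssim\lambda_0^{q-2}E_*t^{1-q/2}\le t^{1-q/2}.
\]
Finally $|b_2|\le2\lambda$, so that $|u|\le2|b_1|$ wherever $|u|>4\lambda$. With
Lemma \ref{vort}, this establishes the following.

\begin{proposition}\label{late}
Let $u$ be a solution on $(0,T]$ with all spatial derivatives in $C([0,T];L^p)$,
whose datum satisfies \eqref{mu}, and let $\Lambda\ge\Lambda_0M_1^{8p}$. Then for
$5\Lambda^4e^{\sqrt\Lambda}\le t\le T$,
\[
\sqrt t\,\|u(t)\|_\infty
+\big\|u(t)\one_{|u(t)|>4\Lambda^{-1/q}t^{-1/2}}\big\|_2
\lesssim\Lambda^{8p/q}M^p .
\]
\end{proposition}

\subsection{Arbitrary solutions}
The constant $M_1$ enters Proposition \ref{late} only through a small power. This
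allows us to treat solutions that are not smooth at $t=0$.

\begin{proposition}\label{apriori}
Let $d=2$. Every solution on an interval $(0,T]$ with datum $u_0\in X$ satisfies
\[
K(u)\le C(1+\|u_0\|_X)^{4p}.
\]
\end{proposition}

\begin{proof}
Let $M_0=1+\|u_0\|_X$ and $K=\max\{K(u),M_0\}$. For $0<t_0<T$, the integral equation
and \eqref{oseen} give
\begin{equation}\label{restart}
\begin{aligned}
\tau^\sigma\big\|e^{\tau\Delta}u(t_0)-e^{(\tau+t_0)\Delta}u_0\big\|_p
&\lesssim K^2\tau^\sigma\int_0^{t_0}(\tau+t_0-s)^{-1/2-1/p}s^{-1+2/p}\,ds\\
&\lesssim K^2\min\{1,(t_0/\tau)^{2/p}\}.
\end{aligned}
\end{equation}
We rescale the smooth solution $u(t_0+\cdot)$ so that $t_0K^p$ becomes the unit of
time. Its datum then satisfies \eqref{mu} with $M=CM_0$ and $M_1=CK^2$. We take
$\Lambda=\Lambda_0M_1^{8p}$. By the choice of $q$,
\[
J_0=\Lambda^{8p/q}M^p\lesssim\Lambda_0K^{1/4}M_0^p .
\]
The estimate of Proposition \ref{late} is scale invariant, and $\Lambda$ does not
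depend on $t_0$. Letting $t_0\to0$, we obtain for every $t\in(0,T]$
\[
\sqrt t\,\|u(t)\|_\infty
+\big\|u(t)\one_{|u(t)|>5\lambda_0t^{-1/2}}\big\|_2\lesssim J_0 .
\]
Treating separately the sets where $|u|\le5\lambda_0t^{-1/2}$ and where
$|u|>5\lambda_0t^{-1/2}$, we deduce
$\|u\otimes u\|_p\lesssim(\lambda_0K+J_0^2)\,t^{-1+1/p}$. The integral equation and
\eqref{oseen} with $r=1$ now give
\[
K\le M_0+C\Lambda_0^{-1/q}K+C\Lambda_0^2K^{1/2}M_0^{2p},
\]
with $C$ independent of $\Lambda_0$. We enlarge $\Lambda_0=\Lambda_0(p)$ so that
$C\Lambda_0^{-1/q}\le1/2$. Since $K$ is finite, $K\lesssim M_0^{4p}$.
\end{proof}

\section{The planar case}\label{planesec}

Let $d=2$. By Proposition \ref{apriori} and the local theory, each solution extends
uniquely to all $t>0$. We denote by $\cS(u_0)$ the set of all solutions with datum
$u_0$, with no condition on the size of their Kato norm.

\begin{theorem}\label{plane}
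Let $d=2$, $2<p<\infty$ and $u_0\in X$. In the metric $|u-\tilde u|_1$ the set
$\cS(u_0)$ is nonempty, compact and connected, and its fractal dimension is at most
$C(1+\|u_0\|_X)^\gamma$.

If $k\ge C(1+\|u_0\|_X)^\gamma$, then for each $t>0$ and almost every
$(x_1,\dots,x_k)\in(\bR^2)^k$, two solutions with datum $u_0$ that agree at
$(x_1,t),\dots,(x_k,t)$ are equal.
\end{theorem}

\begin{proof}
By Proposition \ref{apriori}, $\cS(u_0)=\cS_K(u_0)$ with $K=C(1+\|u_0\|_X)^{4p}$.
Compactness, the bound on the dimension and the last assertion follow from Theorem
\ref{main}, Corollary \ref{points} and scaling.

A datum in $L^p\cap X$ has a solution in $C([0,\infty);L^p)$, by the local theory
and Proposition \ref{apriori}. The data $e^{\Delta/n}u_0$ are of this kind, and
their norms in $X$ are at most $\|u_0\|_X$. Lemma \ref{compact} then shows that
$\cS(u_0)$ is nonempty.

For connectedness we follow Kneser's argument for ordinary differential equations.
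Suppose that $\cS(u_0)$ is the union of two disjoint compact sets $\Sigma\ni u$ and
$\tilde\Sigma\ni\tilde u$. Fix a metric for locally uniform convergence on
$\bR^2\times(0,1]$. The two sets are compact in this metric too, so they lie at a
distance $2\rho>0$ from each other. For $0\le\xi\le1$ let
$u_{n,\xi}\in C([0,\infty);L^p)$ be the solution with datum
\[
(1-\xi)\,u(1/n)+\xi\,\tilde u(1/n).
\]
By \eqref{restart} these data are bounded in $X$, so the Kato norms of the
$u_{n,\xi}$ are bounded. By \eqref{restart} again, the heat extensions of the data
converge pointwise to $e^{t\Delta}u_0$ as $n\to\infty$, uniformly in $\xi$.

The map $\xi\mapsto u_{n,\xi}$ is continuous, and $u_{n,0}\to u$,
$u_{n,1}\to\tilde u$. For large $n$ there is therefore $\xi_n$ such that
$u_{n,\xi_n}$ lies at distance exactly $\rho$ from $\Sigma$. By Lemma \ref{compact}
a subsequence converges to an element of $\cS(u_0)$. This element lies in neither
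$\Sigma$ nor $\tilde\Sigma$, a contradiction.
\end{proof}

\begin{remark}
If $u_0$ is homogeneous of degree $-1$, the scaling acts on $\cS(u_0)$ as a flow.
Its fixed points are the self-similar solutions, and its periodic orbits consist of
discretely self-similar ones. Theorem \ref{plane} says that the phase space of this
flow is a finite-dimensional continuum. In particular, if the three self-similar
solutions computed in \cite{AGKR} exist, they belong to a continuum of solutions
with the same datum.
\end{remark}

\end{document}
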